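# Solvability of Loop Agreement by Asynchronous Quantum Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous processes that may crash cannot solve many coordination tasks, and it is natural to ask which of these limits survive when the processes share entanglement. Loop agreement is the standard family of tasks for studying classical solvability. Each task is described by a finitely presented group $G$ and an element $g$. With two or more crashes it is classically solvable exactly when $g=1$, so solvability is undecidable.

We give the corresponding characterization for quantum protocols that never err and always terminate. With a correct majority and at least two possible crashes, a task is solvable if and only if some positive power of $g$ lies in $[[G,G],G]$. Entanglement therefore solves infinitely many classically unsolvable tasks, including all those with a finite group, and solvability becomes decidable in polynomial time.

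Our protocols send only classical messages. The matching impossibility result also covers quantum messages and shared memory.

## 1 Introduction

Quantum resources help with several distributed problems. They allow exact leader election in anonymous networks [27], fast Byzantine agreement against a full-information adversary [4], and symmetry breaking in a constant number of rounds [10]. Much less is known about their effect on *computability* in asynchronous systems with crashes. There the discussion has centred on consensus and the Fischer–Lynch–Paterson theorem [9], which entanglement does not circumvent [12, 26].

The classical theory goes well beyond consensus, and its obstructions are topological [18]. A central role is played by the *loop agreement* tasks of Herlihy and Rajsbaum [16, 17], which include instances of set agreement and approximate agreement. Such a task consists of a simplicial complex $K$ and a loop $\lambda$ in it. Its *signature* $(G,g)$ is the fundamental group of $K$ together with the class of $\lambda$. When two crashes are possible, the task is solvable exactly when $g=1$. This connection with the word problem is the source of the undecidability of task solvability [11, 16].

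We determine which loop agreement tasks quantum protocols can solve. We consider *exact* protocols, which are correct and terminate under every schedule and every possible sequence of measurement outcomes. Classical randomness, even when shared, adds no power under this requirement, because the coins can be fixed in advance. If termination is only required with probability one, classical coins already solve consensus [3], and with it every loop agreement task.

Write $\gamma_3(G)=[[G,G],G]$.

**Theorem 1.** *Consider $n$ processes of which at most $t$ may crash, where $t\ge 2$ and $n>2t$. For a loop agreement task with signature $(G,g)$, the following are equivalent.*

1. *The task has an exact protocol that uses shared entanglement and classical messages.*
2. *The task has an exact protocol that uses shared entanglement, quantum messages and read/write memory.*
3. *$g^k\in\gamma_3(G)$ for some $k\ge1$.*

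*Condition 3 is decidable in time polynomial in the size of the task. The implication from 2 to 3 holds for all $n>t\ge2$.*

The bound $n>2t$ is the usual majority condition under which messages can emulate memory [2]. We do not settle sufficiency in shared memory when $n\le 2t$.

For the positive direction, the processes first run a classical protocol that selects *compatible measurements*, and then perform them on a secret-shared quantum state. A loop that is not contractible in $K$ can become contractible in the complex of such measurements. For the negative direction, we turn a protocol into a Hilbert-space-valued cocycle on a disk. Linearity gives a first obstruction, and the Born rule gives a second, quadratic one. The theorem says that there are no others.

*Synopsis.* Section 2 illustrates the approach on an example, and Section 3 fixes the model and the results we cite. Section 4 introduces query systems and turns them into protocols. Section 5 constructs the systems we need. Section 6 proves the converse and decidability. Sections 7 and 8 discuss related and future work. Proofs that are only sketched in the text are given in full in the appendices.

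## 2 Preview of Our Approach

Take two qubits in the state $\psi=|0\rangle|+\rangle$ and the following six observables from the Peres–Mermin square [21, 25].

| | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $A_i$ | $X\otimes I$ | $I\otimes Z$ | $X\otimes Z$ |
| $B_i$ | $X\otimes X$ | $Z\otimes Z$ | $Y\otimes Y$ |

Observables in the same row or column commute. We record the eigenvalue $(-1)^s$ as the bit $s$. Since $A_1A_2A_3=I$ and $B_1B_2B_3=-I$, the first row yields three bits of even parity and the second yields three bits of odd parity. The column products are $I\otimes X$, $Z\otimes I$ and $Z\otimes X$. They all fix $\psi$, so $A_i$ and $B_i$ agree whenever they are measured together.

**Example 1 (Projective Plane).** Let $K$ be a triangulated projective plane and $\lambda$ a non-contractible loop, so that $g\neq1$ and $g^2=1$. Consider the path that traverses $\lambda$ once for each of the three outcome bits that equals 1. If the bits come from the first row, this path represents $1$. If they come from the second row, it represents $g$.

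Each of the three pieces of the path can be switched from $A_i$ to $B_i$ separately. We obtain a contraction of $\lambda$ in which nearby points need only compatible measurements. Classical protocols can bring the processes to nearby points, and this will be enough to solve the task. ∎

The table lists four typical cases of Theorem 1. Here $F_r$ is the free group of rank $r$. None of the four tasks is classically solvable.

| Task | Signature | Exact quantum protocol |
|---|---|---|
| 2-set agreement on three values | $(\mathbb Z,1)$ | no |
| Torsion loop, $k\ge2$ | $(\mathbb Z/k,\text{a generator})$ | yes |
| Boundary of a punctured torus | $(F_2,[x,y])$ | no |
| Triple commutator | $(F_3,[[x,y],z])$ | yes |

The last two loops are both null-homologous, so homology alone does not determine the answer.

## 3 Background

### 3.1 Loop Agreement

A *loop agreement task* $(K,\lambda)$ consists of a finite connected simplicial complex $K$, three vertices $v_0,v_1,v_2$, and simple edge paths $\lambda_{01},\lambda_{12},\lambda_{20}$, where $\lambda_{ij}$ goes from $v_i$ to $v_j$. Their concatenation is $\lambda$. Each process has an input in $\{0,1,2\}$ and decides a vertex of $K$, subject to three conditions.

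- The decided vertices form a simplex of $K$.
- If all inputs lie in $\{i,j\}$, they form a vertex or an edge of $\lambda_{ij}$.
- If all inputs equal $i$, they all equal $v_i$.

The signature is $G=\pi_1(K,v_0)$ with $g=[\lambda]$. We use two classical results.

**Fact 1** ([16, 15], with the emulation of [2]). *If $n>2t$ and $\lambda$ is contractible in $K$, then $(K,\lambda)$ has a deterministic $t$-resilient message-passing protocol.*

**Fact 2** (BG simulation [5] and the asynchronous computability theorem [18]). *Consider a deterministic snapshot protocol for $n\ge3$ processes with inputs in $\{0,1,2\}$, in which every correct process decides whenever at most two crash. For $I\subseteq\{0,1,2\}$, let $\Xi(I)$ be the complex whose simplices are the sets of values decided in a common execution with inputs in $I$. Then there are a triangulation $D$ of the triangle with corners $0,1,2$ and a simplicial map $D\to\Xi(\{0,1,2\})$ that sends the face spanned by each $I$ into $\Xi(I)$.*

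### 3.2 Quantum Protocols

Each process holds a finite-dimensional quantum system. The joint initial state may be entangled, and does not depend on the inputs. In our strongest model, a process repeats two atomic actions.

- **Append.** It applies a quantum instrument with finitely many outcomes, chosen according to its classical history, to the systems it holds. It appends the outcome to its cell of a snapshot memory, together with one finite-dimensional quantum register addressed to each process. An outcome may include a decision.
- **Snapshot.** It reads all the classical data appended so far and receives the new registers addressed to it.

This model simulates read/write memory and both classical and quantum messages. Processes keep taking steps after they decide.

A *schedule* is an infinite interleaving of actions in which at most $t$ processes stop; the others are *correct*. A *run* consists of inputs, a schedule, and a sequence of outcomes all of whose finite prefixes have positive probability. A protocol is *exact* if, in every run, all correct processes decide and the decisions satisfy the task. The same definition applies to message passing. Since it quantifies over all runs, it also covers adversaries that choose the schedule adaptively.

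### 3.3 Nilpotent Groups

For an alternating bilinear form $\omega$ on $\mathbb R^r$, let $H_\omega$ be the group $\mathbb R^r\times\mathbb R$ with product
$$(a,c)(a',c')=(a+a',\;c+c'+\omega(a,a')).$$
It is torsion-free, satisfies $\gamma_3(H_\omega)=1$, and has $(a,c)^{-1}=(-a,-c)$.

**Fact 3** (Malcev [20]). *Let $G$ be finitely generated. Some positive power of $g$ lies in $\gamma_3(G)$ if and only if every homomorphism from $G$ to a group $H_\omega$ kills $g$.*

Indeed, $G/\gamma_3(G)$ modulo its torsion subgroup embeds in a simply connected nilpotent Lie group of class at most two. Writing that group in exponential coordinates and keeping one commutator coordinate at a time gives the groups $H_\omega$.

## 4 Query Systems and Their Fault-Tolerant Implementation

### 4.1 Query Systems

Let $p$ be a prime and $\zeta_p=e^{2\pi i/p}$. On $m$ qudits of dimension $p$, put $X^a|s\rangle=|s+a\rangle$ and $Z^b|s\rangle=\zeta_p^{\,b\cdot s}|s\rangle$, for $a,b,s\in\mathbb F_p^m$. A *Weyl operator* is a scalar multiple $W$ of some $X^aZ^b$ with $W^p=I$. We record its eigenvalue $\zeta_p^{\,j}$ as the outcome $j\in\mathbb F_p$.

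**Definition 1 (Query System).** A *query system* $S$ consists of a pure state $\psi$ on finitely many qudits of prime dimensions and a finite partially ordered set of *queries*. Each query $q$ has a prime $p_q$. For each assignment $\alpha$ of outcomes to the queries strictly below $q$, it specifies a Weyl operator $W_q(\alpha)$ on the qudits of dimension $p_q$.

A *context* is a downward closed set $C$ of queries such that, for every assignment $\alpha$ of outcomes to $C$, the operators $W_q(\alpha)$ with $q\in C$ commute.

For such an assignment, let $\Pi_\alpha$ be the product over $q\in C$ of the spectral projectors of $W_q(\alpha)$ for the outcomes $\alpha(q)$. The *possible outcomes* are
$$\mathrm{Out}(C)=\{\alpha : \Pi_\alpha\psi\ne0\}.$$
If $C\subseteq C'$ are contexts, then $\Pi_\alpha$ is the sum of $\Pi_{\alpha'}$ over all extensions $\alpha'$ of $\alpha$, as one sees by summing over maximal queries first. Restriction is therefore a surjection $\mathrm{Out}(C')\to\mathrm{Out}(C)$. The empty context has exactly one outcome.

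**Definition 2 (Outcome Group).** For a group $G$, let $G_S$ be the colimit of the groups $G^{\mathrm{Out}(C)}$. That is, take their free product over all contexts, and for $C\subseteq C'$ identify each function on $\mathrm{Out}(C)$ with its pullback to $\mathrm{Out}(C')$.

The empty context gives a homomorphism $G\to G_S$. We say that $S$ *kills* the elements of its kernel.

For $x\in G$ and an event $E\subseteq\mathrm{Out}(C)$, let $x_E\in G_S$ be the class of the function equal to $x$ on $E$ and to $1$ elsewhere. For events in the same context, pointwise computation gives
$$[x_E,y_F]=[x,y]_{E\cap F},\qquad x=\prod_{\alpha\in\mathrm{Out}(C)}x_{\{\alpha\}}.\tag{1}$$

### 4.2 From Query Systems to Protocols

**Definition 3 (Measurement Complex).** The complex $K^S$ has as vertices the pairs $(C,F)$, where $C$ is a context and $F$ maps $\mathrm{Out}(C)$ to the vertices of $K$. A set $\{(C_j,F_j)\}_j$ is a simplex if both of the following hold.

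- The contexts $C_j$ form a chain under inclusion.
- For every possible outcome $\alpha$ of the largest one, the vertices $F_j(\alpha|_{C_j})$ form a simplex of $K$.

Surjectivity of restriction makes this family closed under subsets. We identify $K$ with the subcomplex on the vertices with empty context.

**Lemma 2.** *The complex $K^S$ is finite and connected. If $S$ kills $g$, then $\lambda$ is contractible in $K^S$.*

*Proof sketch.* The vertices with a fixed context $C$ span a subcomplex with fundamental group $G^{\mathrm{Out}(C)}$. These subcomplexes are glued compatibly, so the map $G\to\pi_1(K^S)$ factors through $G_S$. See Appendix A. ∎

To perform the measurements despite crashes, we designate $2t+1$ processes as *servers* and call any set of $t+1$ servers a *quorum*. We use the polynomial quantum secret sharing scheme [8].

**Lemma 3.** *There is an isometry $\mathrm{Enc}$ from the qudits of $S$ to the systems of the servers with the following property. To each Weyl operator $W$, quorum $J$ and server $j\in J$ one can assign a unitary $W_{J,j}$ on the system of $j$, so that:*

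- *(a) $\big(\bigotimes_{j\in J}W_{J,j}\big)\,\mathrm{Enc}=\mathrm{Enc}\,W$;*
- *(b) if $W$ and $W'$ commute, then $W_{J,j}$ and $W'_{J',j}$ commute for all quorums $J,J'$ containing $j$.*

The proof is in Appendix B. Starting from $\mathrm{Enc}\,\psi$, the protocol applies the following rules.

1. All processes run the classical protocol of Fact 1 for the task $(K^S,\lambda)$. Each server $j$ broadcasts its result $(C_j,F_j)$.
2. For each $q\in C_j$, server $j$ waits until it has decoded every query below $q$. These values determine the operator $W$ of $q$. The server then measures $W_{J,j}$ for all quorums $J\ni j$ and broadcasts the eigenvalues. Different queries are handled concurrently.
3. A process *decodes* $q$ when it has the messages for $q$ from all members of some quorum $J$. It multiplies their eigenvalues for $J$ and reads the product as the outcome of $q$.
4. When a process has received some pair $(C_j,F_j)$ and has decoded all of $C_j$, it decides the value of $F_j$ on those outcomes.

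**Theorem 4.** *If $n>2t$ and some query system kills $g$, then this protocol solves $(K,\lambda)$ exactly.*

*Proof sketch.* Lemma 2 makes the first rule available. The contexts form a chain, so the smallest context held by a correct server is measured by all correct servers, and everyone decides. By Lemma 3, all decoded values agree with a single possible outcome of the largest context. Definition 3 then shows that the decisions form a simplex. See Appendix B. ∎

## 5 Loops Contracted by Entanglement

Let $N(G)$ be the set of elements of $G$ killed by some query system. We show that it contains triple commutators and elements of prime order, and that these constructions can be iterated.

### 5.1 Triple Commutators

**Proposition 5.** *For every group $G$, the two-qubit system of Section 2 kills $\gamma_3(G)$.*

*Proof.* Take the six observables as pairwise incomparable queries. The rows and the columns are contexts. Each observable has expectation zero in $\psi$, so each row gives the uniform distribution on the four triples of its parity. We may thus identify the possible outcomes of the two rows with the even and the odd vertices of the cube $\{0,1\}^3$. For a vertex $s$, write $x_s$ for $x_{\{s\}}$, taken in the corresponding row.

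Consider a face $F=\{s:s_i=\beta\}$ of the cube. Its even vertices form the event "$A_i$ has outcome $\beta$", and its odd vertices form the event "$B_i$ has outcome $\beta$". These events are pulled back from the contexts $\{A_i\}$ and $\{B_i\}$, and they coincide in the context $\{A_i,B_i\}$. They therefore define the same element $x_F\in G_S$.

Let $\{s,s'\}$ be an edge of the cube, with $s$ even, and let $F,F'$ be the two faces containing it. Applying (1) in each row gives
$$[x,y]_s=[x_F,y_{F'}]=[x,y]_{s'}.$$
The cube is connected, so for $w=[x,y]$ all eight elements $w_s$ are equal.

Now let $z\in G$. For an even vertex $s$, choose a different even vertex $s''$. Then
$$[w,z]_s=[w_s,z_s]=[w_{s''},z_s]=1,$$
because $\{s\}$ and $\{s''\}$ are disjoint events in one context. Multiplying over the four even vertices gives $[[x,y],z]=1$ in $G_S$. ∎

### 5.2 Torsion

We use a Greenberger–Horne–Zeilinger paradox on $p+1$ qudits [28]. Its rotated measurements are not Weyl operators in general, so we implement them by gate teleportation [13].

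**Proposition 6.** *For every prime $p$ there is a query system that kills every $x$ with $x^p=1$, in every group.*

*Proof.* Let $\theta=e^{2\pi i/p^2}$ and let $\Phi$ be the finite group of functions $\mathbb F_p\to\mathbb Z/p^2$. Let $\varphi_*\in\Phi$ send each $j$ to its representative in $\{0,\dots,p-1\}$. For $m\in\mathbb F_p$, put
$$(\Delta_m\varphi)(j)=\varphi(j)-\varphi(j+m).$$
If $T$ is the shift by one, each $\Delta_m=1-T^m$ is a multiple of $1-T$. Also $(1-T)^p$ is divisible by $p$, since $T^p=1$. Hence any product of $2p$ operators $\Delta_m$ annihilates $\Phi$.

*The system.* There are $p+1$ data qudits, indexed by $0\le i\le p$, in the state $p^{-1/2}\sum_j|j\cdots j\rangle$. For each $i$, each $1\le\ell\le2p$ and each $\varphi\in\Phi$ there is an ancilla $(i,\ell,\varphi)$ in the state $p^{-1/2}\sum_j\theta^{\varphi(j)}|j\rangle$.

For each $i$ there is an isolated query $d_i$ and a chain $m_{i,1}<\dots<m_{i,2p}<r_i$. We use the same symbols for their outcomes. Put $\varphi_{i,1}=\varphi_*$ and $\varphi_{i,\ell+1}=\Delta_{m_{i,\ell}}\varphi_{i,\ell}$.

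- The query $d_i$ measures $X$ on data qudit $i$.
- The query $m_{i,\ell}$ measures $Z^{-1}\otimes Z$ on data qudit $i$ and the ancilla $(i,\ell,\varphi_{i,\ell})$.
- The query $r_i$ measures the product of $X$ on data qudit $i$ and on the $2p$ ancillas so selected.

The operators of a chain commute. So choosing either $d_i$ or the $i$-th chain, for each $i$, gives a context.

*The outcomes.* Up to a factor independent of $j$, the queries $m_{i,\ell}$ turn the basis vector $|j\rangle$ of data qudit $i$ into
$$\theta^{\sum_\ell\varphi_{i,\ell}(j+m_{i,\ell})}\,|j,\ j+m_{i,1},\ \dots,\ j+m_{i,2p}\rangle .$$
We have $\varphi_{i,\ell}(j+m_{i,\ell})=\varphi_{i,\ell}(j)-\varphi_{i,\ell+1}(j)$ and $\varphi_{i,2p+1}=0$. The exponent therefore telescopes to $\varphi_*(j)$. On the displayed kets, the operator of $r_i$ replaces $j$ by $j+1$.

The initial data state is invariant under the simultaneous shift. If $p$ of the data qudits undergo their queries $m_{i,\ell}$, the term $j$ acquires the phase $\theta^{p\varphi_*(j)}=\zeta_p^{\,j}$, and the simultaneous shift has eigenvalue $\zeta_p^{-1}$. Thus every possible outcome of the respective contexts satisfies
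$$\sum_i d_i=0,\qquad d_k+\sum_{i\ne k}r_i=-1\quad(0\le k\le p).$$

*The relation.* Let $x^p=1$. The functions $x^{d_i}$ and $x^{r_i}$ define elements $D_i,R_i\in G_S$, and
$$D_0\cdots D_p=1,\qquad D_k=x^{-1}\prod_{i\neq k}R_i^{-1}.$$
The elements $x,R_0,\dots,R_p$ commute, since they are functions with values in $\langle x\rangle$ on the context consisting of all the chains. Their $p$-th powers are trivial. Substituting, we get
$$1=x^{-(p+1)}\prod_iR_i^{-p}=x^{-1}.\qquad∎$$

### 5.3 Composition

**Lemma 7.** *The set $N(G)$ is a normal subgroup of $G$, and $N(G/N(G))$ is trivial.*

*Proof.* Given systems $S$ and $S'$, let $S\otimes S'$ have the tensor product of their states and the disjoint union of their queries. Its contexts are the unions $C\sqcup C'$, and $\mathrm{Out}(C\sqcup C')=\mathrm{Out}(C)\times\mathrm{Out}(C')$. Both $G_S$ and $G_{S'}$ map to $G_{S\otimes S'}$ compatibly with $G$. So $N=N(G)$ is a directed union of kernels, and hence a normal subgroup.

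Fix a context $C$ of $S$ and $\alpha\in\mathrm{Out}(C)$. Send $f\in G^{\mathrm{Out}(C')}$ to the function whose value at $(\beta,\beta')$ is $f(\beta')$ if $\beta=\alpha$, and $1$ otherwise. These homomorphisms respect inclusions of the contexts $C'$. They induce a homomorphism $G_{S'}\to G_{S\otimes S'}$ that sends each $y\in G$ to $y_{\{\alpha\}}$. In particular, if $S'$ kills $y$, then $y_{\{\alpha\}}=1$ in $G_{S\otimes S'}$.

Suppose now that $S$ kills the class of $x$ in $G/N$. The group $(G/N)_S$ is the quotient of $G_S$ by the normal closure of the elements $y_{\{\alpha\}}$ with $y\in N$. So $x$ equals, in $G_S$, a product of conjugates of finitely many such elements. Choose one system $S'$ that kills all the $y$ involved. Then $S\otimes S'$ kills $x$, and $x\in N$. ∎

**Corollary 8.** *If $g^k\in\gamma_3(G)$ for some $k\ge1$, then some query system kills $g$.*

*Proof.* Apply Propositions 5 and 6 to $\bar G=G/N(G)$. By Lemma 7, $\gamma_3(\bar G)=1$ and $\bar G$ has no element of prime order, so it is torsion-free. The image of $g$ has trivial $k$-th power, and is therefore trivial. ∎

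## 6 Deciding Solvability Through a Quadratic Obstruction

### 6.1 From Protocols to Measurements on a Disk

**Lemma 9.** *Let $n>t\ge2$, and suppose that $(K,\lambda)$ has an exact protocol in the model of Section 3.2. Then there are a triangulation $D$ of the triangle, a unit vector $\psi$ in a Hilbert space $\mathcal H$, and a projective measurement $(P_u^y)_y$ for each vertex $u$ of $D$, with outcomes $y$ among the vertices of $K$, such that:*

- *measurements at adjacent vertices commute;*
- *for each simplex $\sigma$ of $D$, every joint outcome of positive probability in $\psi$ is a simplex of $K$;*
- *this simplex belongs to $\lambda_{ij}$ if $\sigma$ lies on side $ij$, and equals $v_i$ if $\sigma$ is corner $i$.*

*Proof sketch.* Purify all instruments. The decision taken at a step is then a measurement on the initial state that depends only on the causal past of that step. Measurements that occur in a common execution commute. Causal pasts can be computed by a classical protocol, to which we apply Fact 2. See Appendix C. ∎

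### 6.2 The Obstruction

**Theorem 10.** *Under the hypotheses of Lemma 9, $g^k\in\gamma_3(G)$ for some $k\geq1$.*

*Proof.* We first label the edges of $D$ with random elements of $G$. For each vertex $u$ of $D$ and each vertex $y$ of $K$, choose an edge path $\tau_u(y)$ from $v_0$ to $y$. If $u$ lies on side $ij$ and $y\in\lambda_{ij}$, take the initial segment of $\lambda$ that ends at $y$ within $\lambda_{ij}$. At corner $0$, take the empty path for $y=v_0$. All other choices are arbitrary.

For an oriented edge $uv$ with joint outcome $(y,y')$, let
$$g_{uv}=[\,\tau_u(y)\cdot(y,y')\cdot\tau_v(y')^{-1}\,]\in G .$$
With certainty, $g_{vu}=g_{uv}^{-1}$, and $g_{uv}g_{vw}g_{wu}=1$ on every triangle. The paths $\lambda_{ij}$ are simple, so $g_{uv}=1$ on every boundary edge except the last edge of side $20$, where $g_{uv}=g$.

By Fact 3, it suffices to show that every homomorphism $(a,c):G\to H_\omega$ kills $g$. Define
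$$\xi_{uv}=\sum_{y,y'}a(g_{uv})\otimes P_u^yP_v^{y'}\psi\ \in\ \mathbb R^r\otimes_{\mathbb R}\mathcal H,
\qquad \mu_{uv}=\mathbb E\,[c(g_{uv})],$$
where the sum ranges over outcomes of positive probability. Both quantities change sign when the edge is reversed.

*The linear part.* On a triangle $uvw$, expand the three vectors $\xi$ in the mutually orthogonal vectors $P_u^yP_v^{y'}P_w^{y''}\psi$. Since $a$ is additive, this gives
$$\xi_{uv}+\xi_{vw}+\xi_{wu}=0 .$$
Summing over all triangles, coherently oriented, leaves only the boundary term $a(g)\otimes\psi$. Hence $a(g)=0$, and $\xi$ vanishes on every boundary edge. As $D$ is a disk, there are vectors $\eta_u$ with $\xi_{uv}=\eta_v-\eta_u$ and with $\eta_u=0$ on the boundary.

*The quadratic part.* Define an alternating real bilinear form by
$$\Omega(b\otimes\phi,\ b'\otimes\phi')=\omega(b,b')\,\mathrm{Re}\langle\phi,\phi'\rangle .$$
The group law of $H_\omega$ and the same orthogonal expansion give, on every triangle,
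$$\mu_{uv}+\mu_{vw}+\mu_{wu}=-\mathbb E\,\big[\omega(a(g_{uv}),a(g_{vw}))\big]=-\Omega(\xi_{uv},\xi_{vw}).$$
Since $\Omega$ is alternating,
$$\Omega(\eta_v-\eta_u,\ \eta_w-\eta_v)=\Omega(\eta_u,\eta_v)+\Omega(\eta_v,\eta_w)+\Omega(\eta_w,\eta_u).$$
The antisymmetric edge function $\mu_{uv}+\Omega(\eta_u,\eta_v)$ therefore sums to zero around every triangle, and hence around the boundary. Its boundary sum is $c(g)$, so $c(g)=0$. ∎

### 6.3 Deciding Solvability

**Proposition 11.** *Condition 3 of Theorem 1 is decidable in polynomial time.*

*Proof.* A spanning tree of $K$ gives a presentation $G=\langle x_1,\dots,x_r\mid\rho_1,\dots,\rho_m\rangle$, with one relator for each triangle, and a word for $\lambda$. Give $\mathbb R^r\times\Lambda^2\mathbb R^r$ the product
$$(a,c)(a',c')=(a+a',\ c+c'+a\wedge a').$$
Let $L(w)=(a(w),c(w))$ be the value of the word $w$ under $x_i\mapsto(e_i,0)$. Let $U$ be the linear span of all $L(\rho_j)$ and all $(0,a(\rho_j)\wedge e_i)$. We claim that Condition 3 holds exactly when $L(\lambda)\in U$. This is a linear system of polynomial size with integer entries of polynomial magnitude.

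The subspace $U$ is a normal subgroup. The quotient by $U$ has trivial $\gamma_3$, and it is torsion-free because $(a,c)^k=(ka,kc)$. The map $L$ induces a homomorphism from $G$ to this quotient, so Condition 3 implies $L(\lambda)\in U$.

Conversely, let $\varphi:G\to H_\omega$ send $x_i$ to $(a_i,c_i)$. The linear map
$$(e_i,0)\mapsto(a_i,c_i),\qquad(0,e_i\wedge e_j)\mapsto(0,\omega(a_i,a_j))$$
is a group homomorphism that sends $L(w)$ to $\varphi(w)$. It vanishes on $U$, because $\varphi$ kills every relator. If $L(\lambda)\in U$, then $\varphi$ kills $g$, and Fact 3 applies. ∎

*Proof of Theorem 1.* Condition 1 implies 2 by inclusion of the models. Theorem 10 shows that 2 implies 3, for all $n>t\ge2$. Corollary 8 and Theorem 4 show that 3 implies 1. Proposition 11 gives the algorithm. ∎

## 7 Related Works

### 7.1 Classical Task Solvability

Gafni and Koutsoupias [11] and Herlihy and Rajsbaum [16] derived undecidability from the contractibility of loops. Herlihy and Rajsbaum [17] then classified loop agreement tasks by their signatures. We use this theory through Facts 1 and 2. Theorem 1 shows that, with entanglement, solvability depends only on the largest torsion-free quotient of $G$ that is nilpotent of class at most two. This is why the word problem no longer causes undecidability.

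### 7.2 Quantum Distributed Computing

Broadbent and Tapp [7] survey the question of what quantum mechanics offers to distributed computing. Helm [14] proposed entanglement as a way around the impossibility of consensus. Golab and Tan [12] examined that proposal critically, and Radhakrishnan, Zheng and Marin [26] also conclude that the impossibility persists. Jayanti and Natarajan [19] study causality and snapshots in asynchronous quantum systems. The advantages in [4, 10] concern round complexity, and the one in [27] concerns anonymity. We know of no earlier work that poses or resolves the quantum solvability of loop agreement.

### 7.3 Contextuality and Quantum Codes

Our quantum ingredients are known. They are the Peres–Mermin observables [21, 25], a many-qudit GHZ paradox [28], polynomial secret sharing [8], gate teleportation [13], and computation by adaptive commuting Pauli measurements [6].

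Okay, Raussendorf and their collaborators interpret contextuality proofs through cell complexes and fundamental groups [23, 24], and the parity argument of Example 1 is of this kind. The complex $K^S$ is a state-dependent relative of the quantum monad of [1]. The passage from measurements to vectors in Section 6 is the one behind semidefinite relaxations of quantum correlations [22].

Our contributions are the reduction of loop agreement to the groups $G_S$, the derivation of the nilpotency law in Proposition 5, the composition lemma, and the matching obstruction.

## 8 Conclusion

We characterized the loop agreement tasks that asynchronous quantum processes with a correct majority can solve exactly. Entanglement removes the obstructions that come from torsion and from commutators of length at least three. The remaining obstructions are linear or quadratic, and they can be checked by linear algebra.

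*Future Work.* For shared memory with $n\le2t$, which includes the wait-free case, we have proved only necessity. Our protocols also assume that the entangled state is distributed before the execution begins, and we do not know what quantum messages achieve without this setup. Finally, the complex $K^S$ is defined in every dimension, and its higher homotopy groups may determine the solvability of tasks beyond loop agreement.

## A Proofs about the Measurement Complex

*Proof of Lemma 2.* Finiteness is clear. Let $K_C$ be the subcomplex spanned by the vertices with context $C$. Its vertices are tuples of vertices of $K$ indexed by $\mathrm{Out}(C)$. A set of tuples is a simplex exactly when each coordinate projection is a simplex. Let $o_C$ be the constant tuple $v_0$.

The complex $K_C$ is connected, and the projections induce an isomorphism $\pi_1(K_C,o_C)\cong G^{\mathrm{Out}(C)}$. Connectedness and surjectivity follow by moving one coordinate at a time.

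For injectivity, note that any product of simplices of $K$ is a simplex of $K_C$. Each edge is therefore homotopic to a path that changes one coordinate at a time, and consecutive moves in different coordinates can be exchanged. So every loop is homotopic to a concatenation of loops, one in each coordinate. If its projections are contractible, each of these loops contracts within its own coordinate.

The vertex $o_C$ equals or is adjacent to $o_\emptyset=v_0$, so $K^S$ is connected. Changing the base point along this edge gives homomorphisms
$$h_C:G^{\mathrm{Out}(C)}\to\pi_1(K^S,v_0).$$

For $C\subseteq C'$, pullback along restriction defines a simplicial map $\iota:K_C\to K_{C'}$, which induces the pullback map of Definition 2. For each simplex $\sigma$ of $K_C$, the set $\sigma\cup\iota(\sigma)$ is a simplex of $K^S$. Hence $\iota$ is homotopic in $K^S$ to the inclusion of $K_C$, with the base point moving along the edge $o_Co_{C'}$. Since $\{o_\emptyset,o_C,o_{C'}\}$ is a simplex, $h_{C'}\circ\iota_*=h_C$.

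The maps $h_C$ thus induce a homomorphism $G_S\to\pi_1(K^S,v_0)$. It sends the image of $g$ to the class of $\lambda$, which is trivial if $S$ kills $g$. ∎

## B Proofs about the Protocol

*Proof of Lemma 3.* We encode the qudits of each dimension separately, so consider $m$ qudits of dimension $p$. Choose:

- a finite field $\mathbb F\supseteq\mathbb F_p$ with distinct nonzero elements $z_1,\dots,z_{2t+1}$;
- an additive character $\chi$ of $\mathbb F$ with $\chi(c)=\zeta_p^{\,c}$ for $c\in\mathbb F_p$;
- Lagrange weights $w_j$ with $f(0)=\sum_jw_jf(z_j)$ for every polynomial $f$ of degree at most $2t$.

The system of each server has a basis indexed by $\mathbb F^m$. On it put $X^a|s\rangle=|s+a\rangle$ and $Z^b|s\rangle=\chi(b\cdot s)|s\rangle$. For $s\in\mathbb F_p^m$ define
$$\mathrm{Enc}\,|s\rangle=|\mathbb F|^{-mt/2}\sum_f|f(z_1)\rangle\cdots|f(z_{2t+1})\rangle,$$
where $f$ ranges over $m$-tuples of polynomials over $\mathbb F$ of degree at most $t$ with $f(0)=s$. The values determine $f$, so this is an isometry.

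For a quorum $J$, let $h_J(z)=\prod_{j\notin J}(1-z/z_j)$. This polynomial has degree $t$, equals $1$ at $0$, and vanishes at $z_j$ for $j\notin J$. For $W=X^aZ^b$ set
$$W_{J,j}=X^{h_J(z_j)a}\,Z^{w_jh_J(z_j)b}.$$
A scalar factor of $W$ is assigned to the least member of $J$.

For (a), the $Z$ factors multiply the term $f$ by
$$\chi\Big(\sum_jw_jh_J(z_j)\,b\cdot f(z_j)\Big)=\chi(b\cdot s),$$
since $h_J\,(b\cdot f)$ has degree at most $2t$. The $X$ factors replace $f$ by $f+h_Ja$, whose value at $0$ is $s+a$.

For (b), the commutator of the two local operators is the scalar
$$\chi\big(w_jh_J(z_j)h_{J'}(z_j)(a'\cdot b-a\cdot b')\big).$$
It equals $1$, because $W$ and $W'$ commute exactly when $a'\cdot b-a\cdot b'=0$ in $\mathbb F_p$. ∎

*Proof of Theorem 4.* By Lemma 2 and Fact 1, every correct server obtains a pair $(C_j,F_j)$. All pairs obtained form a simplex of $K^S$.

*Consistency of decoding.* Fix a finite history of positive probability, and let $C$ be the largest context obtained in it. At a given point of the history, call an assignment $\alpha$ on $C$ *consistent* if the following holds: whenever all members of a quorum $J$ have measured a query $q$, the product of their eigenvalues for $J$ is $\zeta_{p_q}^{\alpha(q)}$.

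Let $M$ be the product, in order, of the spectral projectors observed so far. We show by induction that:

- for each consistent $\alpha$, every operator measured so far has the form $(W_q(\alpha))_{J,j}$ with $q\in C$;
- for each inconsistent $\alpha$, we have $M\,\mathrm{Enc}\,\Pi_\alpha\psi=0$.

Both statements hold initially. A server chooses its operator from decoded values, and every consistent $\alpha$ agrees with those values. So the first statement is preserved. By Lemma 3(b), the measured operators then commute with one another.

Suppose that a measurement completes a quorum $J$ for $q$, with product $\nu$, and that $\alpha$ was consistent before it. Put $R=\bigotimes_{j\in J}(W_q(\alpha))_{J,j}$. Then $R$ commutes with the updated $M$, and $RM=\nu M$. Lemma 3(a) gives
$$\nu\,M\,\mathrm{Enc}\,\Pi_\alpha\psi=M\,R\,\mathrm{Enc}\,\Pi_\alpha\psi=\zeta_{p_q}^{\alpha(q)}\,M\,\mathrm{Enc}\,\Pi_\alpha\psi .$$
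If $\alpha$ has become inconsistent, this vector is zero. Vectors that were already zero remain zero. This completes the induction.

The history has positive probability, so $M\,\mathrm{Enc}\,\psi\ne0$. Since $\sum_\alpha\Pi_\alpha=I$, some consistent $\alpha$ belongs to $\mathrm{Out}(C)$. All values decoded by all processes agree with this $\alpha$.

*Agreement and validity.* Each decision has the form $F_j(\alpha|_{C_j})$. By Definition 3, the decisions form a simplex of $K$. If at most two input values occur, the validity of the classical protocol places all pairs in the required path or corner of $K\subseteq K^S$. Their contexts are then empty, and each decision is one of those vertices.

*Termination.* At least $t+1$ servers are correct. Let $C_*$ be the smallest of their contexts. By induction along the order on $C_*$, every correct server measures every query of $C_*$, and every correct process decodes it. Every correct process also receives a pair with context $C_*$, so it eventually decides. ∎

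## C Proofs about the Obstruction

*Proof of Lemma 9.* We may assume that the initial state is pure, by adding a reference system that nobody touches. An *execution* here means a choice of inputs and a schedule, without outcomes. An *event* is an append action.

The *causal past* of an event is the smallest set that contains it and is closed under taking earlier events of the same process and events seen in preceding snapshots. Its *view* consists of this set, the inputs of the processes in it, and the record of which events each of those snapshots saw. A view contains no measurement outcomes.

*Purification.* Give the $k$-th event of each process a fresh block of ancillas, consisting of workspace, an outcome register and the outgoing registers. Replace its instrument by a unitary on this block and on the systems the process holds. The unitary is controlled by the outcome registers of the earlier events that the process has performed or seen. It is determined by the view of the event. Once written, an outcome register is used only as a control.

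Take two events of an execution, neither in the past of the other. Their unitaries share only control registers, so they commute. Hence a view $v$ determines a unitary $U_v$, the product of the unitaries of its events in any causal order.

In any execution containing $v$, the events outside $v$ can be moved after those of $v$. They commute with all diagonal projectors on the outcome registers of $v$. In particular, the distribution of those outcomes depends only on $v$.

*Decisive views.* Call the view of an event *decisive* if its process has decided by that event with probability one. In each execution, every correct process reaches a decisive view. Otherwise there would be arbitrarily long outcome histories of positive probability in which it is undecided. These histories form a finitely branching tree, so König's lemma would give a run in which it never decides.

Now consider the classical full-information protocol in which each process alternately appends its current view and takes a snapshot. A process outputs the first decisive view that it appends, and then continues to take steps. This protocol is deterministic, and every correct process produces an output when at most two crash. Fact 2 gives a triangulation $D$ and a simplicial map $\delta:D\to\Xi(\{0,1,2\})$ that respects corners and sides.

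*The measurements.* The image of $\delta$ involves finitely many views. We can therefore fix the sizes of the ancilla blocks so that all their unitaries act on one Hilbert space $\mathcal H$. Let $\psi\in\mathcal H$ be the initial state with blank ancillas.

For a decisive view $v$, let $Q_v^y$ be the diagonal projector onto the contents of the outcome registers for which its process has decided $y$ by the last event of $v$. Assign the undecided contents, which have probability zero, to $v_0$. For a vertex $u$ of $D$, put
$$P_u^y=U_{\delta(u)}^\dagger\,Q_{\delta(u)}^y\,U_{\delta(u)} .$$

Let $\sigma$ be a simplex of $D$ in the face spanned by $I$. The views $\delta(u)$ for $u\in\sigma$ occur in a common execution with inputs in $I$. Let $U$ be the product of the unitaries in the union of their causal pasts. Moving the other events after those of $\delta(u)$ shows that
$$P_u^y=U^\dagger Q_{\delta(u)}^yU\qquad\text{for every }u\in\sigma.$$
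These projectors commute, because the projectors $Q$ are diagonal in a common basis. Their joint distribution in $\psi$ is the distribution of the corresponding decisions in that execution.

Every finite history of positive probability extends to a run. Exactness therefore gives all the stated conditions on the joint outcomes. ∎
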